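\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,booktabs,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\D}{\mathsf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}

\title[Sharp canonical Rado thresholds]{Extending colourings on random sets\\ and sharp canonical Rado thresholds}
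\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lou, Wang, Wu and Yan located the threshold for the canonical Rado property of $[n]_p$ up to a constant factor. We show that this threshold is sharp for every strictly balanced translation-invariant system, provided the prescribed partition does not consist of one pair and singletons. In particular, the canonical van der Waerden property has a sharp threshold for progressions of every length.

Sharpness does not extend to all systems other than Schur's equation. We construct translation-invariant systems for which the canonical probability stays away from $0$ and $1$ while $p$ varies by an arbitrarily large constant factor.

The main step is an extension theorem for colourings that holds all the way up to the threshold. Its proof needs no symmetry of the host, so it also gives a sharp threshold for the ordinary van der Waerden property in $[n]_p$.
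\end{abstract}
\maketitle

\section{Introduction}

Every colouring of a long interval, with any number of colours, contains a $k$-term arithmetic progression that is monochromatic or rainbow. This is a theorem of Erd\H{o}s and Graham~\cite{EG}, and Lefmann~\cite{Lefmann} found its analogue for all partition-regular systems. Both results survive in the random set $[n]_p$, which contains each element of $[n]$ independently with probability $p$. Alvarado, Kohayakawa, Morris, Mota and Ortega~\cite{AKMMO} found the order of the threshold for progressions, and Lou, Wang, Wu and Yan~\cite{LWWY} found it for general systems.

How abrupt is the transition? For Schur's equation it is gradual~\cite[Theorem~1.5]{LWWY}, since four points can force a canonical solution. For every other system, bounded forcing sets are unlikely to occur at the threshold scale, so one might expect a sharp threshold. We prove this for a class of systems that contains all progressions, and we disprove it in general.

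Let $A\in\Z^{\ell\times k}$ have rank $\ell\ge1$, with $k\ge3$. A solution of $A\mathbf x=0$ is \emph{proper} if its entries are distinct. We always assume that $A$ is \emph{irredundant}, that is, it has a proper solution in $\N$. Fix an ordered partition $\cI=(I_0,\dots,I_s)$ of $[k]$ satisfying Rado's columns condition: the columns in $I_0$ sum to zero, and the column sum of each later block is a rational combination of columns from earlier blocks. Under a colouring, a proper solution is \emph{canonical} if it is monochromatic, if it is rainbow, or if its colour classes are exactly the blocks of $\cI$. A colouring without canonical solutions is \emph{good}. Write
\[
 P_n(p)=\Pr\bigl([n]_p\text{ has no good colouring}\bigr).
\]
With $\pi_J$ denoting projection onto the coordinates in $J\subseteq[k]$, set
\begin{equation}\label{eq:m}
 m(A)=\max_{|J|\ge2}\frac{|J|-1}{\dim\pi_J\ker A-1}.
\end{equation}
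By~\cite[Theorems~1.4 and~1.6]{LWWY}, unless $A$ is Schur's equation, there are $0<c<C$ such that
\begin{equation}\label{eq:known}
 P_n\bigl(cn^{-1/m(A)}\bigr)\to0,\qquad P_n\bigl(Cn^{-1/m(A)}\bigr)\to1.
\end{equation}

The matrix $A$ is \emph{invariant} if its columns sum to zero, and \emph{strictly balanced} if only $J=[k]$ attains the maximum in~\eqref{eq:m}. Call $(A,\cI)$ \emph{suitable} if $A$ is invariant and strictly balanced and the number of blocks of $\cI$ is not $k-1$. Progressions are invariant and strictly balanced, as are all single equations whose coefficients are nonzero and sum to zero. The condition on $\cI$ is automatic when $\ell\ge2$. It always holds for the one-block partition, where canonical means monochromatic or rainbow.

\subsection{Extending colourings on random sets}

By a theorem of Bourgain, a coarse threshold produces a bounded set whose addition noticeably increases the probability of the property. The following theorem shows that such a set has less effect than a slight increase in density, wherever in $[n]$ it lies.

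\begin{theorem}[Extension theorem]\label{thm:ext}
Let $(A,\cI)$ be suitable, fix $\varepsilon>0$, and let $p=\Theta(n^{-1/m(A)})$. Let $Y^+=[n]_{(1+\varepsilon)p}$, and obtain $Z$ by keeping each point of $Y^+$ with probability $1/(1+\varepsilon)$. For every sequence of sets $B=B_n\subseteq[n]$ of bounded size, the following holds with high probability. If $Y^+$ has a good colouring, then every good colouring of $B$ extends to a good colouring of $Z\cup B$.
\end{theorem}

\subsection{Sharp and coarse thresholds}

Extension closes the gap in~\eqref{eq:known}.

\begin{theorem}[Sharp threshold]\label{thm:sharp}
If $(A,\cI)$ is suitable, then there is $\hat p=\Theta(n^{-1/m(A)})$ such that, for every $\varepsilon\in(0,1)$,
\[
 P_n\bigl((1-\varepsilon)\hat p\bigr)\to0,\qquad P_n\bigl((1+\varepsilon)\hat p\bigr)\to1.
\]
\end{theorem}

\begin{corollary}\label{cor:ap}
For every $k\ge3$, the property that every colouring of $[n]_p$ contains a monochromatic or rainbow $k$-term progression has a sharp threshold, of order $n^{-1/(k-1)}$.
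\end{corollary}

Strict balance cannot be omitted from Theorem~\ref{thm:sharp}. In fact there is no universal bound on the best ratio $C/c$ in~\eqref{eq:known}.

\begin{theorem}[Coarse thresholds]\label{thm:coarse}
For every $T>1$ there are an invariant $A\in\Z^{3\times32}$ with $m(A)=4/3$, a four-block partition $\cI$ and $c_0>0$ such that, for every $c\in[c_0,Tc_0]$,
\[
 0<\liminf_{n\to\infty}P_n(cn^{-3/4})\le\limsup_{n\to\infty}P_n(cn^{-3/4})<1.
\]
\end{theorem}

We do not settle sharpness for strictly balanced systems that are not invariant, or for partitions with $k-1$ blocks. Nor do we show that $\hat pn^{1/m(A)}$ converges.

The closest earlier sharpness results concern a fixed number of colours. Friedgut, H\`an, Person and Schacht~\cite{FHPS} proved that the two-colour van der Waerden property has a sharp threshold in $\Z/n\Z$, and noted that their proof extends to strictly balanced invariant systems. Friedgut, Kuperwasser, Samotij and Schacht~\cite{FKSS} treated any fixed number of colours. Both proofs need a transitive symmetry group, which $[n]$ lacks. The recent criterion of Lee, Lee and Seo~\cite{LLS} gives sharp thresholds for statements about a fixed positive proportion of points or copies, such as the random Szemer\'edi theorem. A simpler form of our argument gives the following.

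\begin{theorem}\label{thm:fixed}
Let $A$ be invariant and strictly balanced, and fix $r\ge2$. The property that every $r$-colouring of $[n]_p$ contains a monochromatic proper solution has a sharp threshold.
\end{theorem}

We take from~\cite{FHPS} the idea that points with a forced colour must be rare, by Szemer\'edi's theorem, Janson's inequality and a union bound over $e^{o(np)}$ cases. Lists of available colours are central to~\cite{FKSS}. In place of the containers used in those papers, we use the pinning method of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}, and we pass lists along trees as in the cavity method~\cite{MM}. The new difficulty is the rainbow constraint. Having two available colours at every point is enough to avoid a monochromatic solution, but disjoint lists can still force two points to agree.

\subsection{Organization}
Section~\ref{sec:local} describes the sample locally and reduces the palette. Section~\ref{sec:ext} proves extension, and Section~\ref{sec:sharp} deduces Theorems~\ref{thm:sharp} and~\ref{thm:fixed}. Section~\ref{sec:coarse} proves Theorem~\ref{thm:coarse}. Table~\ref{tab} lists the results next to their predecessors.

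\begin{table}[h]
\centering\footnotesize
\begin{tabular}{@{}llll@{}}
\toprule
Configurations&Colours&Earlier result&This paper\\
\midrule
Progressions&Fixed&Sharp in $\Z/n\Z$ \cite{FHPS,FKSS}&Sharp in $[n]$\\
Progressions&Unrestricted&Order of the threshold \cite{AKMMO}&Sharp in $[n]$\\
Suitable systems&Unrestricted&Order of the threshold \cite{LWWY}&Sharp in $[n]$\\
All non-Schur systems&Unrestricted&Order of the threshold \cite{LWWY}&Not always sharp\\
\bottomrule
\end{tabular}
\vspace{1mm}
\caption{Widths of Rado-type thresholds.}\label{tab}
\end{table}

\section{Local structure and colour reduction}\label{sec:local}

Throughout Sections~\ref{sec:local} and~\ref{sec:ext}, $(A,\cI)$ is suitable. Put $d=k-\ell$, $m=m(A)=(k-1)/(d-1)$ and $N=n^{1-1/m}$. Let $\cH$ be the $k$-uniform hypergraph on $[n]$ whose edges are the supports of proper solutions. Let $\Delta_j$ be the largest number of edges through $j$ given points. In this section $Y=[n]_q$ with $q=\Theta(n^{-1/m})$, so that $nq=\Theta(N)$ and $q^{k-1}n^{d-1}=\Theta(1)$.

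Strict balance says that $\dim\pi_J\ker A>1+(|J|-1)/m$ for $2\le|J|<k$. For $|J|=2$ this shows that deleting two columns preserves the rank, and for $|J|=k-1$ that no column is zero. It also gives
\begin{equation}\label{eq:deg}
 \Delta_1=O(n^{d-1}),\qquad\Delta_2=O(n^{d-2}),\qquad\Delta_j=o(q^{j-k})\quad(2\le j<k).
\end{equation}

\subsection{Edges and neighbourhoods}

The \emph{type} of a coloured edge is the multiset of sizes of its colour classes. The partition $\cI$ does not have type $(2,1,\dots,1)$, by assumption. It does not have type $(k-1,1)$ either, since invariance would then give a zero column. Edges of these two types are therefore good.

\begin{lemma}\label{lem:edge}
Let $e\in\cH$ and $v\in e$, and give each $u\in e\setminus\{v\}$ a list $M(u)\subseteq\N$ of size at least two. The set of colours of $v$ that extend from these lists to a good colouring of $e$ is $\bigcup_uM(u)$ if the lists are pairwise disjoint, and is $\N$ otherwise.
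\end{lemma}

\begin{proof}
With disjoint lists, the edge is either rainbow or of type $(2,1,\dots,1)$, which gives the first case. Now suppose that $a\in M(u)\cap M(w)$ with $u\ne w$, and that some colour of $v$ has no good extension. Recolouring one point of a monochromatic or rainbow edge either preserves its type or makes it good. Hence all extensions have the same type, and so the same number $f$ of equally coloured pairs. Choose $a'\in M(u)\setminus\{a\}$ and $a''\in M(w)\setminus\{a\}$, and vary only the colours of $u$ and $w$. Then
\[
 f(a,a)-f(a',a)-f(a,a'')+f(a',a'')=1+\one[a'=a'']\ne0,
\]
a contradiction.
\end{proof}

For $U\subseteq[n]$, give each edge $e$ meeting $U$ the \emph{weight} $q^{|e\setminus U|}$. Such an edge is \emph{exceptional} if $e\not\subseteq U$ and either $|e\cap U|\ge2$, or $U\cup e$ contains another edge not inside $U$.

\begin{lemma}\label{lem:local}
The following hold uniformly over sets $U$ of bounded size.
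\begin{enumerate}
\item The edges meeting $U$ have total weight $O(1)$, and the exceptional ones have total weight $o(1)$.
\item For fixed $R$, the number of points within distance $R$ of $U$ in $\cH[Y\cup U]$ has bounded moments of every order. With high probability, these points induce only the edges inside $U$ and disjoint hypertrees rooted at the points of $U$.
\item Let $x$ be random with $\max_a\Pr(x=a)=O(1/n)$. The sum of $q^{|e\setminus(U\cup\{x\})|}$ over edges $e\ni x$ meeting $U$ has mean $O(1/N)$. The case $x\in U$ and the exceptional edges contribute $o(1/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:deg}, the total weight is $O(1)$, and edges with $2\le|e\cap U|<k$ contribute $o(1)$. Suppose that $e\cap U=\{b\}$ and that another edge $e'\subseteq U\cup e$ has $j\ge1$ points outside $U$. If $j\le k-2$, choosing $e'$ and then $e$ gives $O(\Delta_{k-j}\Delta_{j+1})=o(q^{1-k})$ possibilities.

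If $j=k-1$, then $e'$ is obtained by replacing $b$ with some $b'\in U\setminus\{b\}$. Fix $b,b'$ and the orderings of both edges. The solutions with $b$ in the given position form an affine space of dimension $d-1$ containing $(b,\dots,b)$. The requirement that the replacement is also a solution is an affine condition. It fails at $(b,\dots,b)$, because no column is zero. So there are $O(n^{d-2})$ possibilities, and (i) follows.

Apply (i) repeatedly to sequences of a fixed number of edges, each meeting $U$ or an earlier edge. The expected number of such sequences in $Y\cup U$ is $O(1)$, and the expected number with an exceptional step is $o(1)$. This proves (ii). For (iii), one factor $q$ is replaced by $O(1/n)$.
\end{proof}

\subsection{Small sets}

A \emph{trace} on $U\subseteq Y$ is a multigraph obtained by choosing a forest on $e\cap U$ for each edge $e$ of $\cH[Y]$. Subgraphs of traces are traces.

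\begin{lemma}\label{lem:sparse}
For every $\eta>0$ there is $\delta>0$ such that, with high probability, one can discard $o(N)$ edges of $\cH[Y]$ so that every trace on a set $U$ with $|U|\le\delta N$ has at most $(1+\eta)|U|$ edges.
\end{lemma}

\begin{proof}
Assume $\eta<1/2$ and put $\eta'=\eta/2$. For a large constant $s_0$, discard every edge lying in a connected family of at most $s_0$ edges that is not a hypertree. By Lemma~\ref{lem:local}, with high probability there are $o(N)$ such edges.

We show that any $s\le2\delta N$ remaining edges cover at least $(k-1-\eta')s$ points. A minimal counterexample, covering $v$ points, is connected and so has $s>s_0$. By minimality, each subfamily of $s'\ge1$ edges covers more than $(k-3/2)s'$ points; this includes the whole family when $s_0$ is large. More than $(k-3)s'$ of these points lie in just one edge of the subfamily, so some edge has at least $k-2$ private points. Any $k-2$ columns of $A$ have rank $\ell$. Removing such edges one at a time shows that the equations of the family have rank $\ell s$. Since $n^\ell=N^{k-1}$, the expected number of these families is at most
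\[
 \frac{v^{ks}}{v!\,s!}\,n^{v-\ell s}q^v\le C^s(s/N)^{(k-1)s-v}\le\bigl(C(s/N)^{\eta'}\bigr)^s.
\]
For small $\delta$, the sum over $v\le ks$ and $s\le2\delta N$ is $o(1)$.

Now let a trace on $U$ have $t$ edges. Passing to a subgraph, we may assume $t\le2|U|$. The $s\le t$ hyperedges it uses cover at most $|U|+(k-1)s-t$ points. Hence $t\le|U|+\eta't$, which gives the bound.
\end{proof}

\subsection{Colour reduction}

After a slight thinning, a bounded palette suffices for all but a small proportion of the points.

\begin{lemma}\label{lem:palette}
Fix $\beta\in(0,1)$. Let $Y^+=[n]_{q/\beta}$, and obtain $Y$ by keeping each of its points with probability $\beta$. One can choose $\chi:Y\to\N$, depending on $(Y^+,Y)$, which is good whenever $Y^+$ has a good colouring, so that $t_H=|\{y\in Y:\chi(y)>H\}|$ satisfies
\begin{equation}\label{eq:tight}
 \lim_{H\to\infty}\limsup_{n\to\infty}\E t_H/N=0.
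\end{equation}
\end{lemma}

\begin{proof}
If $Y^+$ has no good colouring, put $\chi\equiv1$. Otherwise fix one before thinning. In each edge of $\cH[Y^+]$, join the points of each colour by a tree. This gives a trace $\Gamma$. Rank its components by decreasing size, and call the components of $\Gamma[Y]$ \emph{pieces}. Two points of an edge of $\cH[Y]$ have the same colour exactly when they lie in the same piece, and otherwise they lie in different components.

A piece of size greater than $i$ in the component of rank $i$ receives colour $2i$. Each remaining piece, in turn, receives the least odd colour not yet used on a piece that shares an edge of $\cH[Y]$ with it. The resulting colouring $\chi$ is good. If a point $y$ has rank at most $K$, or its piece has size at most $K$, then $\chi(y)$ is bounded in terms of $K$ and the size of the ball of radius $K$ around $y$. By Lemma~\ref{lem:local}(ii), it therefore suffices to find, for each $\alpha>0$, a constant $K$ such that the expected number of other points is at most $(2\alpha+o(1))N$.

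We choose constants $R$, $K_0$, $\eta$ and $K$ in this order. Components of rank greater than $K$ have size at most $|Y^+|/K$, and we may ignore those of size less than $1/\eta$. By Lemma~\ref{lem:sparse}, with high probability the rest consist of spanning trees and at most $2\eta|Y^+|+o(N)$ extra edges. Root these trees, and call the components that they induce on $Y$ \emph{fragments}.

Call a point \emph{deep} if it has $R$ successive ancestors in $Y$, starting with its parent. This has probability at most $\beta^R$. In a fragment of size greater than $K_0$, either half the points are deep, or half the points lie within distance $R$ of the top. In the second case each of those points has more than $K_0/2$ points within distance $2R$. For large $R$ and then large $K_0$, such fragments have expected total size at most $\alpha N$.

The fragments of size at most $K_0$ that meet extra edges have total size at most $4K_0\eta|Y^+|+o(N)$. Its mean is at most $\alpha N$ for small $\eta$. Every other fragment is a whole piece of size at most $K_0$.
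\end{proof}

\section{An extension theorem for colourings}\label{sec:ext}

\subsection{Proof overview and notation}

Put $q=(1+\varepsilon/2)p$, and obtain $Z\subseteq Y\subseteq Y^+$ by successive thinning, with $Y=[n]_q$. The points of $W=Y\setminus Z$ are \emph{hidden}. Given $Z$, the set $W$ is a binomial subset of $[n]\setminus Z$ with density $p'=(q-p)/(1-p)$. Let $\cG$ be the event that $Y^+$ has a good colouring, and take $\chi$ from Lemma~\ref{lem:palette}.

\medskip\noindent\textbf{Step 1: Build lists (Subsection~\ref{sub:pin}).}
We reveal $Z$ and $o(N)$ bits of information about $\chi$. The colours that remain likely at a point form its list.

\medskip\noindent\textbf{Step 2: Use the hidden points (Subsection~\ref{sub:hid}).}
So little has been revealed that $W$ still looks random. It follows that the lists rarely force the colour of a hidden point, and that list colours can be prescribed independently on the boundary of a hidden tree.

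\medskip\noindent\textbf{Step 3: Pass lists along trees (Subsection~\ref{sub:mes}).}
A restriction that persists through arbitrarily deep trees yields a branching tree of forced equalities inside a very small set. This contradicts Lemma~\ref{lem:sparse}.

\medskip
To avoid a hierarchy of error terms, we pass to a limit. It suffices to prove convergence along an arbitrary nonprincipal ultrafilter on the values of $n$. A sequence of measure spaces of bounded mass then gives a Loeb measure space~\cite{Cutland}. We use three standard facts about it. The measure is countably additive; measurable sets can be approximated from inside and outside by \emph{internal} sets, namely those given by one set for each $n$; and Fubini's theorem holds. Probabilities are replaced by their limits, and \emph{finite} means bounded along the ultrafilter. The phrase \emph{almost every point of $Y$} refers to the measure $N^{-1}\E\sum_{y\in Y}$, and similarly for $Z$ and $W$.

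A \emph{spread tuple} $\xi=(x_1,\dots,x_t)$ is a random tuple of a fixed number of distinct points, independent of everything else, with $\Pr(x_i=a)=O(1/n)$ uniformly. Any measure on such tuples with marginals $O(1/n)$ is at most a constant times the law of a spread tuple. Our main task is the following.

\begin{proposition}\label{prop:spread}
Let $\xi$ be spread. Almost surely on $\cG$, every colouring of $\xi$ extends to a colouring of $Z\cup\xi$ that is good on all edges not contained in $\xi$.
\end{proposition}

By Lemma~\ref{lem:local}, almost surely $\xi\cap Y=\varnothing$ and the points of $Z$ at finite distance from $\xi$ in $\cH[Z\cup\xi]$ form locally finite hypertrees rooted at $\xi$. We call this the \emph{forest} of $\xi$. Roots have depth $0$, and the \emph{child edges} of a point are those leading away from its root. A \emph{stump} is a finite set of edges of the forest that is closed under moving towards the roots. We identify it with its set $S\subseteq Z$ of non-root points. Let $S_R$ be the stump formed by depths $1,\dots,R-1$.

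We repeatedly use two principles.
\begin{enumerate}
\item[(N)] \emph{A property of almost every point of $Y$ holds at all points at finite distance from almost every point of $Y$. Almost surely, it holds at all points of $Y$ at finite distance from $\xi$.}
\item[(H)] \emph{An almost sure statement remains true after a stump is moved from $Z$ to $W$.}
\end{enumerate}
For (N), let $g_R(y)$ count the $x\in[n]$ within distance $R$ of $y$ in $\cH[Y\cup\{x\}]$. Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:g}
 \E\sum_{y\in Y}g_R(y)=O(n),\qquad\E\sum_{y\in Y}g_R(y)^2=O(n^2/N).
\end{equation}
By Cauchy--Schwarz, any random set $X\subseteq Y$ lies within distance $R$ of $\xi$ with probability $O(\sqrt{\E|X|/N})+o(1)$. The first assertion follows in the same way from Lemma~\ref{lem:local}(ii). For (H), condition on $Y^+$, $Y$ and $\xi$. There are finitely many possible stumps of a given depth, and hiding $s$ points multiplies the probability of an outcome by $(\varepsilon/2)^s$.

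\subsection{Pinning and lists}\label{sub:pin}

For $\tau\in(0,1]$, let $\Pi_\tau$ contain each pair $(x,c)\in[n]\times\N$ independently with probability $\tau2^{-c}$, coupled to increase with $\tau$. The \emph{data} $\D_\tau$ consist of $Z$, $\Pi_\tau$ and the following \emph{answers}: whether $\cG$ holds, the numbers $t_H$ for $H\le\log n$, and whether $\chi(x)=c$ for each $(x,c)\in\Pi_\tau$ with $x\in Z$.

Put $\mu^\tau_u(c)=\Pr(\chi(u)=c\mid\D_\tau)$. This is a martingale in $\tau$, so
\[
 h_n(\tau)=N^{-1}\E\sum_{u\in Z}\sum_c\mu_u^\tau(c)^2
\]
is bounded and nondecreasing. Let $h(\tau)$ be its limit. Choose $\tau_n\to0$ so slowly that $h_n(\tau_n)\to h(0+)$, and write $\Pi$, $\D$ and $\mu$ for the objects at $\tau_n$. For fixed $\tau>0$,
\begin{equation}\label{eq:stable}
 N^{-1}\E\sum_{u\in Z}\sum_c\bigl(\mu^\tau_u(c)-\mu_u(c)\bigr)^2\longrightarrow h(\tau)-h(0+).
\end{equation}
With high probability, $(Z,\Pi)$ allows only $e^{o(N)}$ sequences of answers.

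Let $\nu$ be the law of $\chi|_Z$ given $\D$. On $\cG$ it is supported on good colourings. In the limit, the \emph{list} of $u\in Z$ is
\[
 L(u)=\{c\in\N:\mu_u(c)>0\}.
\]
For $x\notin Z$, let $\Lambda(x)$ be the set of colours of $x$ that extend from the lists to a good colouring of each edge $e\ni x$ with $e\setminus\{x\}\subseteq Z$. A subscript $S$, as in $\D_S$, $\nu_S$, $L_S$ and $\Lambda_S$, denotes the same object after the stump $S$ has been hidden. Note that $\D$ and $S$ determine $\D_S$.

\begin{lemma}\label{lem:pin}
Almost every $u\in Z$ has the following properties.
\begin{enumerate}
\item $\sum_{c\in\N}\mu_u(c)=1$ and $\chi(u)\in L(u)$.
\item For all $j\in\N$ and $\delta>0$ there is a finite set $F(u)$, determined by $\D$ and $u$, such that $|\operatorname{Cov}_\nu(\one[\chi(u)=c],\one_E)|\le\delta$ whenever $c\le j$ and $E$ prescribes colours from $[j]$ at no more than $j$ points of $Z\setminus F(u)$.
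\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{eq:tight}, since for each $c$ the expected number of $u$ with $\chi(u)=c$ and $\mu_u(c)\le\eta$ is $O(\eta N)$.

For (ii), choose a maximal family of violating events with disjoint supports, and let $F(u)$ be the union of these supports. Suppose that the family is infinite on a set of measure $\kappa>0$. For any fixed $\tau>0$, the additional pins in $\Pi_\tau$ then almost surely decide one of its events. The choice of pins is independent of $\chi$. By Cauchy--Schwarz, the conditional mean of $\sum_c(\mu^\tau_u(c)-\mu_u(c))^2$ is therefore at least $\delta^2$. Now~\eqref{eq:stable} gives $h(\tau)-h(0+)\ge\kappa\delta^2$ for all $\tau>0$, which is impossible.
\end{proof}

By (N), on $\cG$ we also have $\chi(y)\in\Lambda(y)$ for almost every $y\in W$.

\subsection{The hidden points}\label{sub:hid}

A \emph{diagram} is a finite rooted $k$-uniform hyperforest whose non-root vertices are labelled $Z$ or $W$. A \emph{placement} $\varphi$ maps its vertices to $[n]$, not necessarily injectively, and maps each edge onto an edge of $\cH$. We allow two kinds of roots. Either they are unlabelled, and $\wt(\varphi)$ is the probability that a given spread tuple equals their image; or there is one labelled root, and $\wt(\varphi)=1/N$. Let $\varphi_Z$ and $\varphi_W$ be the images of the two label classes. For a set $\cF$ of pairs $(\D,\varphi)$, define
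\begin{align*}
 \alpha(\cF)&=\E\sum_\varphi\wt(\varphi)\,\one_\cF(\D,\varphi)\,\one[\varphi_Z\subseteq Z]\,\one[\varphi_W\subseteq W],\\
 \beta(\cF)&=\E\sum_\varphi\wt(\varphi)\,\one_\cF(\D,\varphi)\,\one[\varphi_Z\subseteq Z]\,\Pr(\varphi_W\subseteq W\mid Z).
\end{align*}
Thus $\alpha$ counts the placements that are \emph{present}, while $\beta$ treats $W$ as independent of the answers.

\begin{lemma}\label{lem:resample}
For each diagram, $\sup_\cF|\alpha(\cF)-\beta(\cF)|\to0$. Hence the two limit measures agree.
\end{lemma}

\begin{proof}
Condition on $(Z,\Pi)$, and fix a sequence of answers to be used in $\one_\cF$. The sum defining $\alpha(\cF)$ becomes a nonnegative combination $X=\sum a_\varphi\one[\varphi_W\subseteq W]$. Janson's inequality~\cite[Theorem~2.14]{JLR}, with weights obtained by repeating terms, gives
\[
 \Pr(X\le\E X-\delta)\le e^{-\delta^2/(2\overline\Delta)},\qquad
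 \overline\Delta=\sum_{\varphi_W\cap\psi_W\ne\varnothing}a_\varphi a_\psi\Pr(\varphi_W\cup\psi_W\subseteq W).
\]
Dropping the restriction to $\cF$ only increases $\overline\Delta$, and its mean over $Z$ is then $O(1/N)$. For a labelled root, this holds because the expected number of intersecting pairs of present placements is $O(N)$. For unlabelled roots, expose the first placement, then a path from it to a root of the second, and then the remaining edges. By Lemma~\ref{lem:local}, the last edge of the path contributes $O(1/N)$ and every other edge contributes $O(1)$.

We may therefore take a union bound over the $e^{o(N)}$ sequences of answers. The unrestricted sums have bounded second moments, so taking expectations gives $\alpha(\cF)\ge\beta(\cF)-o(1)$. The measures have equal total mass, so the reverse inequality follows by taking complements.
\end{proof}

Fix a shape of stump with $s$ non-root points. Hiding such a stump and applying Lemma~\ref{lem:resample} gives
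\begin{equation}\label{eq:reroot}
 \E\,\#\{\varphi:(\D_S,\varphi)\in\cF\}\le\sum_\varphi\wt(\varphi)\,p^s\,\Pr\bigl((\D,\varphi)\in\cF\bigr)+o(1).
\end{equation}
On the left $\varphi$ runs over the embeddings of this shape as a stump $S$ in the forest of $\xi$, and on the right over all injective placements. By~\eqref{eq:deg}, the weights $\wt(\varphi)p^s$ have marginals $O(1/n)$. Consequently, \emph{a statement about $(\D,\xi)$ that holds almost surely for every spread tuple also holds almost surely for $(\D_S,\xi\cup S)$}.

\begin{lemma}\label{lem:mono}
Almost surely, $L_S(u)\subseteq L_{S'}(u)$ for all stumps $S\subseteq S'$ and all non-root points $u\notin S'$ of the forest.
\end{lemma}

\begin{proof}
By the preceding remark we may assume $S=\varnothing$. Lemma~\ref{lem:pin}(i), (N) and (H) give $\chi(u)\in L_{S'}(u)$ almost surely. The forest and both lists are determined by $(\D,\xi)$, and $\xi$ is independent of $(\D,\chi)$. If some $c$ lay in $L(u)\setminus L_{S'}(u)$ with positive probability, then $\chi(u)=c\notin L_{S'}(u)$ would also have positive probability.
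\end{proof}

\begin{lemma}\label{lem:indep}
Let $R\ge2$. Almost surely, the points of depth $R$ have independent colours under $\nu_{S_R}$.
\end{lemma}

\begin{proof}
Under the weights in~\eqref{eq:reroot}, any two points of depth $R-1$ take prescribed values with total weight $O(1/n^2)$, by~\eqref{eq:deg}. So it suffices to take a spread tuple $\xi'$ with this additional property, and to show that its neighbours in $Z$ have independent colours under $\nu$. Here the neighbours of $x$ are the other points of the edges $e\ni x$ with $e\setminus\{x\}\subseteq Z$. By Lemma~\ref{lem:pin}(ii), applied to one neighbour at a time, it is enough to show that almost surely $w\notin F(u)$ for distinct neighbours $u,w$. We may assume that $|F(u)|\le K$ for a constant $K$.

Let $g(u)$ count the $x\in[n]$ having $u$ as a neighbour, and let $g(u,w)$ count those having both $u$ and $w$. Given $\D$, the probability of such a pair at different entries of $\xi'$ is
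\[
 O(n^{-2})\sum_ug(u)\cdot K\max_wg(w).
\]
By~\eqref{eq:g}, this tends to zero in probability. For a pair at the same entry, Cauchy--Schwarz gives the bound
\[
 O(n^{-1})\Bigl(K|Z|\sum_{u\ne w}g(u,w)^2\Bigr)^{1/2}.
\]

It remains to show that two independent uniform points $x,x'$ have $o(1/N)$ pairs of distinct common neighbours in expectation. Choose edges $e\ni x$ and $e'\ni x'$ through the first common neighbour. By Lemma~\ref{lem:local}(iii), these choices have total weight $O(1/N)$. All but $o(1/N)$ of this weight comes from pairs with $x'\notin e$ that meet in one point and span no third edge. For such a pair, Lemma~\ref{lem:local}(ii) with $U=e\cup e'$ shows that the expected number of further common neighbours is $o(1)$. For the other pairs it is $O(1)$.
\end{proof}

Consider a diagram with one root, labelled $W$. A placement with $\varphi_Z\subseteq Z$ and $\varphi_W\cap Z=\varnothing$ \emph{forces} $c$ if the root receives $c$ in every good colouring of the placed edges that colours $\varphi_Z$ from its lists.

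\begin{lemma}\label{lem:force}
On $\cG$, almost no point of $W$ is the root of a present placement that forces a colour.
\end{lemma}

\begin{proof}
Otherwise, for some diagram and some $c$, there is an internal set $\cF$ of placements forcing $c$, with data in $\cG$, such that $\beta(\cF)=\alpha(\cF)>0$. Let $I(x)$ be the sum of $(p')^{|\varphi_W|-1}$ over the placements in $\cF$ rooted at $x$. Its second moment is bounded, by Lemma~\ref{lem:local}. Hence there is $\theta>0$ such that, with positive probability, at least $\theta n$ points have $I(x)\ge\theta$.

By a theorem of Frankl, Graham and R\"odl~\cite{FGR}, every subset of $[n]$ of size at least $\theta n$ contains $\Omega(n^d)$ proper solutions of an invariant irredundant system. Form a new diagram from one edge labelled $W$ by attaching a copy of the old diagram at each of its points. Since $n^d(p')^k=\Theta(N)$, the placements whose $k$ copies all belong to $\cF$ have positive $\beta$-measure, and hence positive $\alpha$-measure. In almost every such placement, $\chi$ respects the lists. So $\chi$ gives colour $c$ to the whole central edge, although $\chi$ is good.
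\end{proof}

\subsection{Passing lists along trees}\label{sub:mes}

From now on we work on $\cG$, in the forest of a spread tuple $\xi$, and we discard null sets. For $v$ of depth between $1$ and $R$, consider the good colourings of the subtree below $v$, cut at depth $R$, that colour the points of depth $R$ from $L_{S_R}$. Let $M_R(v)$ be the set of colours they give to $v$.

If $S\subseteq S_R$ is a stump and $v\notin S$, then $L_S(v)\subseteq M_R(v)$. Indeed, a colouring drawn from $\nu_S$ is good on this subtree, and by Lemma~\ref{lem:mono} it colours the points of depth $R$ from $L_{S_R}$. Taking $S=S_{R-1}$ shows that $M_{R-1}\subseteq M_R$ at depth $R-1$, and hence at all smaller depths. Define the \emph{message} $M(v)=\bigcup_RM_R(v)$.

A colour lies in $M(v)$ exactly when it extends to a good colouring of every child edge, using the messages of the other points as lists. In particular,
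\begin{equation}\label{eq:incl}
 L(v)\subseteq M(v),\qquad\Lambda_S(u)\subseteq M(u)\quad\text{if $u\in S$ has no child edge in the stump $S$}.
\end{equation}
Moreover $|M(v)|\ge2$. Otherwise $M_R(v)=\{c\}$ for large $R$, and after hiding $S_R$ the point $v$ is the root of a present placement that forces $c$. Lemma~\ref{lem:force}, (N) and (H) exclude this.

Call a child edge $e$ of $v$ \emph{tight} if the messages of the points in $e\setminus\{v\}$ are pairwise disjoint. Lemma~\ref{lem:edge} gives
\begin{equation}\label{eq:rec}
 M(v)=\bigcap_{e\text{ tight}}\ \bigcup_{u\in e\setminus\{v\}}M(u),
\end{equation}
where an empty intersection is $\N$.

\begin{lemma}\label{lem:unfrozen}
If a non-root point $v$ has a tight child edge, then $\mu_v(c)<1$ for every $c$.
\end{lemma}

\begin{proof}
Say that an edge $e\ni x$ \emph{separates at $x$} if its other points lie outside $Z$ and have pairwise disjoint sets $\Lambda(u)$. Call $x$ \emph{open} if the edges separating at $x$ have positive measure, when each edge has weight $n^{1-d}$.

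Let $e$ be the tight edge, and let $S$ be the smallest stump containing it. By~\eqref{eq:incl}, $e$ separates at $v$ for the data $\D_S$. On the right of~\eqref{eq:reroot}, the placements whose last edge separates at a point that is not open form a null set, by Fubini's theorem. So $v$ is open for $\D_S$. Applying Lemma~\ref{lem:mono} to $\xi$ with an independent uniform point added gives $\Lambda(x)\subseteq\Lambda_S(x)$ for almost every $x\in[n]$. Since $\Delta_2=O(n^{d-2})$, the exceptional points and the points of $Z\setminus\{v\}$ meet only a null set of edges through $v$. Thus $v$ is open for $\D$.

If the lemma fails, then by (N), for some $c$, a positive measure of points $v\in Z$ are open and have $L(v)=\{c\}$. By Lemma~\ref{lem:resample}, a positive measure of them have a separating edge $e'$ with $e'\setminus\{v\}\subseteq W$. As $\chi$ is not rainbow on $e'$, exactly one $u\in e'\setminus\{v\}$ has $c\in\Lambda(u)$. Take $e'$ together with all the edges that define the sets $\Lambda(u')$, $u'\in e'\setminus\{v\}$. Rooted at $u$, this is a present placement that forces $c$, contrary to Lemma~\ref{lem:force} and (N).
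\end{proof}

\begin{proposition}\label{prop:full}
Every point $z$ of depth $1$ has $M(z)=\N$.
\end{proposition}

\begin{proof}
Suppose that, for some colour $c$, with probability $\kappa>0$ the event $\cG$ holds and some such $z$ has $c\in L(z)$ and $M(z)\ne\N$. We build a tree $\cJ$ rooted at $z$. For $v\in\cJ$ and each tight child edge $e$ of $v$, there is by~\eqref{eq:rec} a unique $u\in e\setminus\{v\}$ with $c\in M(u)$. Make $u$ a child of $v$, and call the other $k-2$ points of $e\setminus\{v\}$ its \emph{side points}. Their messages are nonempty, so $M(u)\ne\N$. Hence every point of $\cJ$ has a child.

\begin{claim}\label{cl:branch}
There is $R$ such that, with probability at least $\kappa/2$, the tree $\cJ$ contains an infinite subtree without leaves in which every descending path of length $4R$ meets a point with at least two children.
\end{claim}

\begin{proof}
Choose a small $\theta>0$. By~\eqref{eq:tight}, there is $H$ such that the event $\cG'=\cG\cap\{t_H\le\theta p'n\}$ satisfies $\Pr(\cG\setminus\cG')\le\kappa/4$. This event is determined by the data and is unaffected by hiding points. Call $x$ \emph{poor} if $\Lambda(x)\cap[H]=\varnothing$. Almost every poor point of $W$ has colour greater than $H$. By Lemma~\ref{lem:resample} for a one-point diagram, the poor points have density at most $\theta$ in $[n]$, almost surely on $\cG'$.

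Call an edge used by $\cJ$ \emph{rare} if one of its side points has a message disjoint from $[H]$. The edges of a finite subtree of $\cJ$ containing $z$, together with the edge above $z$, form a stump $S$. By~\eqref{eq:incl}, each rare edge of the subtree has a side point that is poor for $\D_S$. On the right of~\eqref{eq:reroot}, each edge contributes $O(p^{k-1}\Delta_1)=O(1)$, and an edge with a poor side point contributes $O(p^{k-1}\theta n\Delta_2)=O(\theta)$. There are $e^{O(j)}$ shapes with $j$ edges and a marked set of edges. So the probability that $\cG'$ holds and at least one twelfth of the edges of some such nontrivial subtree are rare is at most
\[
 \sum_{j\ge1}(C\theta^{1/12})^j\le\kappa/4,
\]
where $C$ does not depend on $\theta$ or $H$. Assume that there is no such subtree.

Put $R=2H$. Consider a descending path of $R$ edges whose upper points each have only one child. By~\eqref{eq:rec}, the messages of all its side points are pairwise disjoint. So at least $R/2$ of these edges are rare. Call $v$ \emph{slow} if some descending path of length $2R$ from $v$ contains such a stretch. A point that is not slow has at least four descendants at distance $2R$.

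Let the \emph{failed} points form the smallest set containing all slow points, and all points with two failed descendants at distance $2R$. If $z$ failed, this would be witnessed by a finite binary recursion ending at some number $s$ of slow points in disjoint subtrees. The $2s-2$ connecting paths and the $s$ final paths would form a subtree with at most $6Rs$ edges, at least $Rs/2$ of them rare. Thus $z$ has not failed. Every point that has not failed has at least two descendants at distance $2R$ that have not failed. The paths to these descendants, taken repeatedly, form the required subtree.
\end{proof}

Under $\nu$, points are coloured from their messages and no edge is rainbow. Hence $\chi(z)=c$ implies $\chi(u)=c$ for each $u\in\cJ$, and the covariance of these two events is $\mu_z(c)(1-\mu_u(c))$. By Lemmas~\ref{lem:pin}(ii) and~\ref{lem:unfrozen}, for every $\zeta>0$, all but finitely many points of $\cJ$ lie in
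\[
 X_\zeta=\{u\in Z:1-\zeta<\mu_u(c)<1\}.
\]
These sets decrease to the empty set as $\zeta\to0$, so their measure tends to zero.

Put $R'=16R$ and $\eta=1/(26R')$, and take $\delta$ from Lemma~\ref{lem:sparse}. For small $\zeta$ there is an internal set $X\supseteq X_\zeta$ with $\Pr(|X|>\delta N)\le\kappa/4$. Form a trace $\Gamma$ on $X$ by placing a spanning star on $e\cap X$ for each edge $e$ not discarded in Lemma~\ref{lem:sparse}. By (N), no discarded edge lies in the forest. By Claim~\ref{cl:branch}, with probability at least $\kappa/4$ we have $|X|\le\delta N$, and $\Gamma$ contains an infinite tree at finite distance from $\xi$ with minimum degree at least two and at most $R'$ consecutive vertices of degree two.

Prune $\Gamma$ in rounds. In each round, delete all vertices of degree at most one. Also delete each component of the subgraph on the vertices of degree two that is a cycle or has more than $R'$ vertices. The infinite tree survives every finite round.

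On the other hand, each round deletes at least an $\eta$-fraction of the vertices. Suppose that the current graph has $v$ vertices, of which $v_1\le\eta v$ have degree at most one. It has at most $(1+\eta)v$ edges, so the degrees exceeding two sum to at most $6\eta v+6v_1$. Each surviving path of vertices of degree two is attached at both ends to vertices of other degrees. Hence at most $R'(6\eta v+7v_1)\le v/2$ vertices survive. The points that survive all finite rounds therefore form a null set, which contradicts (N).
\end{proof}

\subsection{Completing the extension theorem}

\begin{proof}[Proof of Proposition~\ref{prop:spread}]
Extend the colouring of $\xi$ so that each child edge of a root has type $(k-1,1)$. By Proposition~\ref{prop:full}, for large $R$ the colour of each point $z$ of depth $1$ lies in $M_R(z)$. So we can extend the colouring to depth $R$, keeping all edges good and colouring the points of depth $R$ from $L_{S_R}$. By Lemma~\ref{lem:indep}, these boundary colours occur together with positive $\nu_{S_R}$-probability. Hence they extend to a good colouring of $Z\setminus S_R$. Every edge not contained in $\xi$ lies in the forest down to depth $R$ or in $Z\setminus S_R$, so the two colourings combine.
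\end{proof}

The set $B$ need not be typical in any way, but its neighbours are spread. This is how we dispense with symmetry.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
By Lemma~\ref{lem:local}, with high probability the edges of $\cH[Z\cup B]$ that meet $B$ and leave it each have one point in $B$, are disjoint outside $B$, and span no further edge outside $B$. Their number $j$ is bounded in probability, so we may treat each fixed $j$ separately. Let $\xi$ list their points outside $B$. A good colouring of $B$ extends to these edges with type $(k-1,1)$. It remains to extend the resulting colouring of $\xi$ to $Z$.

A given candidate for $\xi$ lies in $Z$ with probability $p^{j(k-1)}$. By~\eqref{eq:deg}, these weights have marginals $O(1/n)$. Conditional on $\xi\subseteq Z$, the pair $(Y^+\setminus\xi,Z\setminus\xi)$ has the original law of $(Y^+,Z)$, up to $o(1)$ in total variation. If $Y^+$ has a good colouring, so does $Y^+\setminus\xi$. Summing over the candidates and applying Proposition~\ref{prop:spread} bounds the failure probability by $o(1)$.
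\end{proof}

\section{The sharp threshold}\label{sec:sharp}

We use Bourgain's theorem~\cite[Appendix]{Fri99} in the form observed in~\cite{Fri05} and recorded in~\cite[Section~2]{FHPS}.

\begin{theorem}[Bourgain]\label{thm:bourgain}
For all $C,\gamma>0$ there are $K,\delta>0$ with the following property. Let $\mathcal A$ be an increasing family of subsets of $[n]$, put $f(p)=\Pr([n]_p\in\mathcal A)$, and let $p=o(1)$ satisfy $\gamma<f(p)<1-\gamma$ and $pf'(p)\le C$. With probability at least $\delta$, the set $[n]_p$ contains a member of the family
\[
 \bigl\{B\subseteq[n]:|B|\le K,\ \Pr([n]_p\cup B\in\mathcal A)>f(p)+\delta\bigr\}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Define $\hat p$ by $P_n(\hat p)=1/2$. Schur's equation is not invariant, so~\eqref{eq:known} gives $\hat p=\Theta(n^{-1/m})$. Suppose that the threshold is not sharp. Then there are $\gamma,\lambda>0$ such that, for infinitely many $n$, the function $F(s)=P_n(e^s)$ lies in $(\gamma,1-\gamma)$ on an interval of length $\lambda$.

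Put $C=4/\lambda$, take $K,\delta$ from Theorem~\ref{thm:bourgain}, and put $\varepsilon=\lambda\delta/8$. Since $F$ is increasing with values in $[0,1]$, each of the conditions $F'(s)>C$ and $F(s+\varepsilon)-F(s)>\delta/2$ holds on a set of measure at most $\lambda/4$. Choose $p=e^s$ with $s$ in the interval and outside both sets. By~\eqref{eq:known}, $p=\Theta(n^{-1/m})$.

With high probability every subset of $[n]_p$ of size at most $K$ has a good colouring. Otherwise an offending subset would survive thinning to density $cn^{-1/m}$ with probability bounded away from zero, contrary to~\eqref{eq:known}. So some $B$ in the family of Theorem~\ref{thm:bourgain} has a good colouring. Theorem~\ref{thm:ext} now gives
\[
 P_n(p)+\delta<\Pr\bigl([n]_p\cup B\text{ has no good colouring}\bigr)\le P_n(e^\varepsilon p)+o(1)\le P_n(p)+\delta/2+o(1),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
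Replace the palette $\N$ by $[r]$, and let good mean that no edge is monochromatic. Lemma~\ref{lem:palette} is now unnecessary. Section~\ref{sec:ext} applies unchanged up to the bound $|M(v)|\ge2$. That bound already gives $M(v)=[r]$, since in each child edge some point can avoid the colour of $v$. Theorem~\ref{thm:ext} and the argument above then follow as before. In place of~\eqref{eq:known} we use its $r$-colour analogue, due to R\"odl and Ruci\'nski~\cite{RR}; see~\cite{HT} for the corrected proof of the $0$-statement.
\end{proof}

\section{Coarse thresholds}\label{sec:coarse}

Let $Q$ be a large prime, and write $\Sigma(\mathbf a)=a_1+\dots+a_6-a_7-\dots-a_{12}$. Let $A$ be the system
\begin{gather}
 x_1-x_2+2x_3+3x_4-5x_5=0,\label{eq:core}\\
 w_1-w_0=Q\,\Sigma(\mathbf a),\qquad w_2-w_0=Q\,\Sigma(\mathbf b),\label{eq:tail}
\end{gather}
in $32$ variables. It is invariant and irredundant. Let $\cI=(I_0,\{x_3\},\{x_4\},\{x_5\})$, where $I_0$ contains all the other variables. This satisfies the columns condition.

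If the relations supported on $J$ have dimension $j\le3$, then $\dim\pi_J\ker A=|J|-j$. Here $j\ge1$ requires $|J|\ge5$, and $j\ge2$ requires $|J|\ge14$. So $m(A)=4/3$, attained by~\eqref{eq:core}. Likewise, the system~\eqref{eq:tail} has $m\le13/11<4/3$.

The role of~\eqref{eq:tail} is to allow only two colours in each residue class modulo $Q$. Odd cycles of solutions of~\eqref{eq:core} then obstruct good colourings, and their expected number is bounded.

Put $p=cn^{-3/4}$, $\Omega=[n]_p$ and $\lambda=c^4/Q$. In this section $N=np$. A \emph{link} is a proper solution of~\eqref{eq:core} with $x_1\equiv x_2\pmod Q$. By monotonicity, Theorem~\ref{thm:coarse} follows from the next two propositions, taking $\lambda=1/(100T^4)$ in the second.

\subsection{Good colourings from residue classes}

\begin{proposition}
If $\lambda=1/100$, then $\limsup P_n(p)<1$.
\end{proposition}

\begin{proof}
Two different proper solutions of~\eqref{eq:core} impose independent equations, since no nontrivial permutation of the coefficients is proportional to the original. The expected number of pairs sharing $j\ge3$ points is thus $O(n^{8-j}p^{10-j})=o(1)$. In their absence, a shortest cycle in the incidence graph of the links comes from a \emph{loose cycle}: $s\ge2$ links on $4s$ points, joined cyclically at $s$ junction points.

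There are at most $20^s$ choices for the positions of the junctions. In each link, one of $x_3,x_4,x_5$ is not a junction, and it is determined by the other entries. The congruences of any $s-1$ links form a forest on the remaining $3s$ points. The expected number of loose cycles is therefore at most
\[
 \sum_{s\ge2}20^sn^{3s}(2/Q)^{s-1}p^{4s}\le Q\sum_{s\ge2}(40\lambda)^s\le Q.
\]
By Harris' inequality, there is none with probability at least $e^{-2Q}$.

So with probability at least $e^{-2Q}-o(1)$, the pairs $x_1x_2$ of the links form a forest. Let $\psi$ be a proper two-colouring of it, and colour $x$ by $(x\bmod Q,\psi(x))$. In every proper solution of $A$, the points $x_1$ and $x_2$ have different colours. The points $w_0,w_1,w_2$ are congruent, so two of them share a colour. Hence this colouring is good.
\end{proof}

\subsection{Odd cycles as obstructions}

\begin{proposition}
For every fixed $\lambda\in(0,1/100]$ and every sufficiently large prime $Q$, we have $\liminf P_n(p)>0$.
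\end{proposition}

\begin{proof}
Choose $\delta>0$ small in terms of $\lambda$, and then $Q$ large, so that $c$ is large in terms of $\delta$. We use Schacht's theorem~\cite{Schacht}: for an invariant irredundant system $A'$ and $\delta'>0$, if $p\ge C(A',\delta')n^{-1/m(A')}$, then with high probability every subset of $\Omega$ of size at least $\delta'N$ contains a proper solution. It applies to~\eqref{eq:core} with $\delta'=\delta$, and to~\eqref{eq:tail} with every fixed $\delta'$. So with high probability all colour classes of every good colouring have size at most $\delta N$.

\begin{claim}\label{cl:two}
With high probability, every good colouring uses at most two colours on each residue class modulo $Q$.
\end{claim}

\begin{proof}
Suppose that congruent points $w_0,w_1,w_2$ have distinct colours. We complete them to a rainbow solution.

By~\cite[Lemma~5.3 and Proposition~5.6]{LWWY}, applied with only light labels in use, there are absolute constants $a,b>0$ such that the following holds for large $c$. With probability at least $1-e^{-bN}$, every colouring of $\Omega$ with classes of size at most $a|\Omega|$ has a rainbow solution of~\eqref{eq:core}. The probability that this property fails after deleting some set of at most $3\delta N$ points is at most
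\[
 e^{-bN}\sum_{j\le3\delta N}\binom nj\Bigl(\frac p{1-p}\Bigr)^j=o(1).
\]
So~\eqref{eq:core} has a rainbow solution avoiding the three given colours.

Let $f$ and $f_0$ be the Fourier transforms of $\one_\Omega$ and $p\one_{[n]}$. For $j\in\{10,12\}$, independence gives $\E\|f-f_0\|_j^j=O(N^{j/2})$, whereas $\|f_0\|_j=\Theta(Nn^{-1/j})\gg N^{1/2}$. By H\"older's inequality, with high probability the number of representations of any integer as a sum of $j$ elements of $\Omega$ with prescribed signs is $p^j$ times the number in $[n]$, up to $o(N^j/n)$.

Thus for $|t|\le n$, the equation $\Sigma(\mathbf a)=t$ has at least $\kappa_0N^{12}/n$ solutions in $\Omega$, with $\kappa_0>0$ absolute. At most $2N^{10}/n$ of them have two prescribed entries. Only $O(\delta)N^{12}/n$ of them therefore repeat a colour or use one of $32$ given colours. Apply this to $t=(w_1-w_0)/Q$ and then to $t=(w_2-w_0)/Q$.
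\end{proof}

The \emph{profile} of a link is the tuple $(r,r_3,r_4,r_5)$ of residues of $x_1,x_3,x_4,x_5$. It satisfies $2r_3+3r_4\equiv5r_5$, so there are $Q^3$ profiles. Each has at least $2\kappa n^4/Q^4$ links in $[n]$, for an absolute $\kappa>0$, and each point lies in at most $(5+o(1))n^3/Q$ links. Let $\deg y$ count the links in $\Omega$ through $y$. Then $\E\sum_y(\deg y)^2\le(5\lambda+25\lambda^2+o(1))N$. By Lemma~\ref{lem:local} for the equation~\eqref{eq:core}, this sum and the link counts have variance $O(N)$. Chebyshev's inequality and Cauchy--Schwarz show that, with high probability,
\begin{equation}\label{eq:links}
 \begin{gathered}
 \text{each profile has at least }\kappa\lambda N/Q^3\text{ links in }\Omega,\\
 \text{and every }U\subseteq\Omega\text{ meets at most }\sqrt{|U|N}\text{ links}.
 \end{gathered}
\end{equation}

A \emph{triangle} is a loose cycle of three links with the same profile whose pairs $x_1x_2$ form a $3$-cycle. Each profile has $\Theta(n^9)$ triangles in $[n]$, so their expected number in $\Omega$ is $\Theta(1)$. Each link of a triangle has three private points. It follows that a set of $h$ points of a triangle supports at most $h/4$ independent relations: one relation needs at least five points, two need at least nine, and three need all twelve. Hence $h$ prescribed points lie in $O(n^{9-3h/4})$ triangles, and the second moment is bounded. By the second moment method and Harris' inequality, $\Omega$ contains a triangle of every profile with probability bounded away from zero.

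Suppose that this event and all the preceding likely events occur, and that $\Omega$ has a good colouring. There are at most $2Q$ colours. Call a colour \emph{small} if it is used fewer than $\delta'N$ times. By~\eqref{eq:links}, we can fix $\delta'>0$ in advance so that the small colours together meet fewer than $\kappa\lambda N/(6Q^3)$ links. Every other colour contains a proper solution of~\eqref{eq:tail} avoiding any two given points. To obtain a solution with pattern $\cI$, it therefore suffices to find a link in which
\begin{equation}\label{eq:target}
 \text{$x_1,x_2$ share a colour that is not small, and $x_1,x_3,x_4,x_5$ have distinct colours.}
\end{equation}

Put $\gamma=10^{-4}$. Call a colour \emph{widespread} if it appears in more than $\gamma Q$ residue classes. There are at most $2/\gamma$ such colours, so they meet at most $\sqrt{2\delta/\gamma}\,N\le\kappa\lambda N/6$ links. Call a profile \emph{clean} if, for any two of its four entries, the corresponding classes share only widespread colours. Any two entries of a uniformly random profile are independent and uniform, so all but a $12\gamma$-fraction of the profiles are clean. Let $V$ be the set of residues whose class has no widespread colour.

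If $|V|<Q/8$, then at least a third of the profiles are clean and have no entry in $V$. By~\eqref{eq:links}, some link with such a profile avoids all small and widespread colours. Its points $x_1,x_2$ both have the only colour of their class that is not widespread. So this link satisfies~\eqref{eq:target}.

If $|V|\ge Q/8$, then some clean profile has $r,r_3,r_4\in V$, since $1/512>12\gamma$. Its four classes have pairwise disjoint sets of colours. Some link with this profile avoids the small colours. Either it satisfies~\eqref{eq:target}, or the class $r$ has two colours and neither is small. In the second case, one of the three links in the triangle of this profile satisfies~\eqref{eq:target}.

In every case there is a canonical solution, a contradiction.
\end{proof}

\end{document}
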